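\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremquote}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\hV}{\hat V}
\newcommand{\hR}{\hat R}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\IN}{\text{ in }}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\capa}{Cap}

\title{The size of a pond in 3D invasion percolation,\\ and the sets that a pond hits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the square lattice, van den Berg, J\'arai and V\'agv\"olgyi showed that the radius and the volume of the first pond of invasion percolation have tails of the same order as those of the critical cluster. We prove a stronger comparison, on both $\Z^2$ and $\Z^3$: for every set of vertices $A$, the pond and the critical cluster hit $A$ with comparable probabilities, with a constant that does not depend on $A$. In particular, the theorems on the radius and the volume hold on $\Z^3$. The three-dimensional case uses recent critical estimates of Guo, Li and Zeng. In higher dimensions we show that the radius of the pond has a polynomial tail.
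\end{abstract}

\section{Introduction}

Invasion percolation grows a cluster by always adding the cheapest bond available. No parameter is tuned, and yet the result is closely tied to critical Bernoulli percolation \cite{WW,CCN,Jarai}. For the first `pond' of the invasion this tie was made quantitative in \cite{BPSV,BJV,DSV}, by arguments that rest on planar duality and on Kesten's near-critical theory \cite{Kesten}. Here we strengthen the comparison and carry it to three dimensions.

This section contains the definitions and the statements, and Section~\ref{sec:proofs} the proofs. The standard tools that we use (the Harris--FKG and BK inequalities and Russo's formula) can be found in \cite{Grimmett}.

\smallskip
Give the nearest-neighbour bonds of $\Z^d$, $d\ge2$, independent labels $\tau(e)$, uniform on $[0,1]$. A bond is \emph{$p$-open} if $\tau(e)<p$. The $p$-open bonds have the law $P_p$ of Bernoulli percolation, and $P_{cr}=P_{p_c}$. The invasion starts from the origin. At step $i$ it adds the bond $e_i$ of smallest label among the bonds that are not yet invaded and have an invaded endpoint.

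Almost surely $\limsup_i\tau(e_i)=p_c$ \cite{CCN,HPS}, and there is no infinite $p_c$-open cluster (for $d\ge3$ see \cite{Feng} and the references there). So there is an invaded bond $\hat e$ of largest label $\hat\tau$, and $\hat\tau>p_c$. This bond is the \emph{outlet}, and the set $\hV$ of vertices invaded before it is the \emph{first pond}. Thus $\hV$ is the $\hat\tau$-open cluster of the origin, it is finite, and $\hat e$ joins it to an infinite $\hat\tau$-open cluster. In particular $\hV$ contains the $p_c$-open cluster of the origin.

We write $|x|$ for the maximum norm, and measure distances and diameters with it. Put $B(x,r)=\{y:|y-x|\le r\}$ and $\partial B(x,r)=\{y:|y-x|=r\}$, and omit $x$ when $x=0$. By $X\lr Y\IN U$ we mean that an open path with all its vertices in $U$, possibly of length zero, joins $X$ to $Y$. Let $\cC(0)$ be the open cluster of the origin, and set
\[
\hR=\max_{x\in\hV}|x|,\qquad \pi_p(n)=P_p(0\lr\partial B(n)),\qquad \pi=\pi_{p_c},\qquad s(n)=n^d\pi(n).
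\]
The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

Improving on a logarithmic equivalence from \cite{BPSV}, van den Berg, J\'arai and V\'agv\"olgyi obtained the following.

\begin{theoremquote}[{\cite[Theorems 1 and 2, Corollary 3]{BJV}}]
For $d=2$,
\begin{equation}\label{eq:BJV}
P(\hR\ge n)\asymp P(|\hV|>s(n))\asymp\pi(n),\qquad P(|\hV|\ge n)\asymp P_{cr}(|\cC(0)|\ge n).
\end{equation}
\end{theoremquote}

Still for $d=2$, Damron, Sapozhnikov and V\'agv\"olgyi \cite[Theorems 1.1 and 1.2]{DSV} showed that the $k$-point functions of the pond and of the critical cluster are comparable for each fixed $k$, but that $P(B(n)\subset\hV)/P_{cr}(B(n)\subset\cC(0))\to\infty$. So no single constant compares the two laws on all increasing events. Our main result is that a single constant does so on all hitting events, and that this holds in three dimensions as well.

For a finite non-empty set $A$ let
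\[
\capa(A)=\Big(\min_\nu\sum_{x,y\in A}\nu(x)\nu(y)\,\pi(|x-y|)\Big)^{-1},
\]
where $\nu$ ranges over the probability measures on $A$, and let $\capa(\emptyset)=0$. For any $A\subset\Z^d$ and $j\ge0$ put $A_j=\{x\in A:2^j\le|x|<2^{j+1}\}$.

\begin{theorem}\label{thm:hit}
Let $d\in\{2,3\}$. There is a constant $C$ such that for every $A\subset\Z^d$,
\[
P_{cr}(0\lr A)\le P(\hV\cap A\ne\emptyset)\le C\,P_{cr}(0\lr A).
\]
Uniformly over all $A$ with $0\notin A$, both probabilities are of order
\[
\sum_{j\ge0}\pi(2^j)^2\capa(A_j).
\]
\end{theorem}

Taking for $A$ a sphere, a random set or a point gives the next statement.

\begin{corollary}\label{cor:size}
The relations \eqref{eq:BJV} hold for $d=3$, and so does $P(x\in\hV)\asymp P_{cr}(0\lr x)$.
\end{corollary}

We have not been able to prove \eqref{eq:BJV} in every dimension. For general $d$ we obtain the following weaker bound.

\begin{theorem}\label{thm:alld}
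For every $d\ge3$ there are $b,C>0$ such that $P(\hR\ge n)\le Cn^{-b}$ for all $n\ge1$. Consequently $\log P(\hR\ge n)\asymp\log\pi(n)$ for large $n$.
\end{theorem}

\noindent\textbf{Remark.} All three results use the path comparison inequality of Feng \cite{Feng}. The proof of Theorem~\ref{thm:hit} works in any dimension in which the critical estimates \eqref{eq:H1} and \eqref{eq:H2} below hold. They are classical for $d=2$. For $d=3$ they are part of the main theorem of the preprint \cite{GLZ} of Guo, Li and Zeng, whose proof uses an estimate from a companion paper announced there as in preparation. The case $d=2$ of Theorem~\ref{thm:hit}, and Theorem~\ref{thm:alld}, do not depend on that theorem.

\section{Proofs of the main results}\label{sec:proofs}

As in \cite{Jarai,BJV}, we decompose according to the value of $\hat\tau$. The near-critical estimates needed for this are proved, without duality, in Sections~\ref{sec:length}--\ref{sec:stab}. Closed dual circuits are replaced by a count of the bonds that could serve as the outlet.

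Constants $c,C,c_1,\dots$ are positive and finite, and depend only on $d$ unless a parameter is shown as a subscript. Until Section~\ref{sec:alld}, $d\in\{2,3\}$.

\subsection{Preliminaries}

A \emph{connected set} is a set of vertices that is connected in the lattice, whatever the configuration. A set of vertices is identified with the subgraph it induces. We quote two results.

\begin{enumerate}
\item \textbf{Critical estimates.} There are $0<\kappa\le a<1$ and an integer $K_0$ such that
\begin{gather}
c(r/R)^a\le\pi(R)/\pi(r)\le C(r/R)^\kappa,\qquad 1\le r\le R,\label{eq:H1}\\
P_{cr}\big(0\lr x\IN B(K_0|x|)\big)\ge c\,\pi(|x|)^2,\qquad x\in\Z^d.\label{eq:H2}
\end{gather}
For $d=3$ see \cite[Theorem 1.1]{GLZ}. For $d=2$ the first inequality, with $a=1/2$, is \cite[(2.3)]{BJV}, and the others follow from the Russo--Seymour--Welsh theorem.

\item \textbf{Path comparison} (\cite[Theorem 2 and its proof]{Feng}, stated in this form in \cite[Lemma 2.1]{GLZ}). Consider independent bond percolation on a finite graph, with arbitrary parameters in $[0,1]$, and two sets of vertices $X$ and $A$. On $\{X\lr A\}$ one can select, using auxiliary randomness, a self-avoiding path $\Gamma$ from $X$ to its first visit to $A$ such that, for every set $T$ and every possible value $\gamma$ of $\Gamma$,
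\begin{equation}\label{eq:PC}
P(X\nlr T\mid\Gamma=\gamma)\le P(X\cup\gamma\nlr T)^{1/3}.
\end{equation}
\end{enumerate}
In the references $X$ is one vertex outside $A$, and $\Gamma$ lives in an auxiliary graph. To obtain \eqref{eq:PC}, contract $X$, then project the path, stop it at $A$ and erase its loops; this only weakens the bound. If $X$ meets $A$, a path of length zero will do.

Let $h$ be the minimum of $P(X\cup\gamma\lr T)$ over all paths $\gamma$ from $X$ to $A$, open or not. Since $1-(1-h)^{1/3}\ge h/3$, averaging \eqref{eq:PC} gives
\begin{gather}
P(X\lr A,\ X\nlr T)\le(1-h)^{1/3},\label{eq:fail}\\
P(X\lr T)\ge\tfrac h3\,P(X\lr A).\label{eq:succ}
\end{gather}
Suppose that $P(\gamma\lr\gamma')\ge h'$ for all paths $\gamma$ from $X$ to $A$ and $\gamma'$ from $X'$ to $A'$. Two applications of \eqref{eq:succ} then give
\begin{equation}\label{eq:glue}
P(X\lr X')\ge\tfrac{h'}9\,P(X\lr A)\,P(X'\lr A').
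\end{equation}

These bounds can be chained. Let $U$ be finite, let $S$ be connected, and let $T_0,\dots,T_k$ be sets with $S\cap T_0\cap U\neq\emptyset$. Suppose that $P(\tilde S\lr T_i\IN U)\ge h_i$ for every connected $\tilde S\supset S$ that meets $T_{i-1}$. Applying \eqref{eq:fail} and \eqref{eq:succ} in $U$, with $X=S\cap U$ and $\tilde S=S\cup\gamma$, we get
\begin{equation}\label{eq:chain}
P(S\nlr T_k\IN U)\le\sum_{i=1}^k(1-h_i)^{1/3},\qquad
P(S\lr T_k\IN U)\ge\prod_{i=1}^k\frac{h_i}3.
\end{equation}

We also need the second moment argument of \cite[Section 2]{GLZ}, which is valid in every dimension. Fix $U$ and $T$, and put $g(x)=P_{cr}(x\lr T\IN U)$. If $x$ and $y$ are both joined to $T$, then either this happens disjointly, or there are bond-disjoint open paths from some vertex to $x$, to $y$ and to $T$. That vertex is at distance at least $|x-y|/2$ from $x$ or from $y$. By the BK inequality,
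\begin{equation}\label{eq:pair}
P_{cr}(x\lr T,\ y\lr T\IN U)\le g(x)g(y)+\pi(\lceil|x-y|/2\rceil)\,(g(x)+g(y)).
\end{equation}
Let $w_0,\dots,w_k$ satisfy $|w_i-w_j|\ge|i-j|$ and $g(w_i)\ge h$, and let $Z$ count those joined to $T$ in $U$. By \eqref{eq:pair}, $EZ^2\le(EZ)^2+C\,EZ\sum_{i\le k}\pi(i)$. Hence
\begin{equation}\label{eq:second}
P_{cr}(Z>0)\ge\frac h{h+C\bar\pi(k)},\qquad\text{where }\ \bar\pi(k)=\frac1{k+1}\sum_{i=0}^k\pi(i).
\end{equation}

\begin{lemma}\label{lem:corr}
\begin{itemize}
\item[(a)] Let $u\ge1$ be an integer. If a connected set $S$ of diameter at least $u$ meets $B(x,u)$, then $P_{cr}(x\lr S)\ge c\,\pi(u)$.
\item[(b)] Let $r,\lambda>0$. If connected sets $S,S'$ of diameter at least $r$ are joined by a lattice path $\xi$ of length at most $\lambda r$, then $P_{cr}(S\lr S'\IN \xi+B(r))\ge c_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $K=4K_0+2$ and $U=B(x,Ku)$. By \eqref{eq:H1} and \eqref{eq:H2}, any two points of $B(x,2u)$ are joined in $U$ with probability at least $c\pi(u)^2$. The set $S$ in (a) contains points $w_0,\dots,w_k\in B(x,2u)$ with $|w_i-w_0|=i$, where $k=\lceil u/2\rceil$. Since $a<1$, we have $\bar\pi(k)\le C\pi(u)$. So \eqref{eq:second} gives $P_{cr}(y\lr S\IN U)\ge c\pi(u)$ for all $y\in B(x,2u)$, which proves (a). If $S'$ is a second set as in (a), we apply \eqref{eq:second} to points of $S'$, with $T=S$, and get
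\begin{equation}\label{eq:base}
P_{cr}(S\lr S'\IN B(x,Ku))\ge c.
\end{equation}

In (b), if $r<K$ it is enough to open $\xi$. Otherwise let $u=\lfloor r/K\rfloor$. Choose $y_0\in S,\ y_1,\dots,y_k\in S'$ along $\xi$, with $|y_i-y_{i-1}|\le u$ and $k\le C_\lambda$. Apply the second bound in \eqref{eq:chain} to the sets $B(y_0,u),\dots,B(y_k,u),S'$, using \eqref{eq:base} at each step.
\end{proof}

By monotonicity the lemma holds for any product measure whose parameters are all at least $p_c$.

\subsection{A length scale}\label{sec:length}

The renormalisation in this section is in the spirit of \cite{KN} and \cite[Section 4]{Feng}. For an integer $r\ge1$ let
\[
f_p(r)=\max_{S,S'}P_p(S\nlr S'\IN B(2r)),
\]
where $S$ and $S'$ are connected sets that meet both $B(r)$ and $\partial B(2r)$. This is continuous and non-increasing in $p$, with $f_0(r)=1$ and $f_1(r)=0$. We claim that
\begin{equation}\label{eq:boot}
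f_p(64r)\le C_1f_p(r)^3.
\end{equation}

Indeed, let $S,S'$ be admissible for $f_p(64r)$, and let $1\le j\le9$. On $\partial B((64+5j)r)$ there is a path $y_0,\dots,y_k$ of the lattice $r\Z^d$, with $k\le C$, such that $B(y_0,r)$ meets $S$ and $B(y_k,r)$ meets $S'$. The box $B(y_{i+1},r)$ meets both $B(y_i,r)$ and $\partial B(y_i,2r)$. So by \eqref{eq:chain}, $S$ and $S'$ fail to be joined in $\bigcup_iB(y_i,2r)$ with probability at most $Cf_p(r)^{1/3}$. These nine regions are disjoint, and \eqref{eq:boot} follows.

Put $\varepsilon_0=\min\{1/2,1/C_1\}$ and define, for integers $L\ge1$,
\[
p_L=\max\{p: f_p(r)\ge\varepsilon_0\text{ for all }r\le L\}.
\]
Then $1>p_1\ge p_2\ge\cdots$. The next two lemmas show that $p_L$ is supercritical above scale $L$ and behaves like $p_c$ below it.

\begin{lemma}\label{lem:escape}
Let $p\ge p_L$, let $\gamma$ be a path from $0$ to $\partial B(R)$, and let $H\subset B(2R)$ be a union of at most three boxes of radius at most $3L$. Then
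\[
P_p(\gamma\nlr\infty\IN\Z^d\setminus H)\le C\exp\{-c(R/L)^{1/6}\}.
\]
In particular $p_L\ge p_c$.
\end{lemma}

\begin{proof}
We may assume that $R\ge1000L$. Some $r\le L$ has $f_p(r)\le\varepsilon_0$, and then \eqref{eq:boot} gives $f_p(64^ir)\le2^{-2^i}$ for all $i\ge0$. Choose $u=64^kr$ with $R/64000<u\le R/1000$.

Each box of $H$, enlarged by $2u$, has diameter at most $R/100$. So some sphere $\partial B(ju)$ with $R/2\le ju\le R$ is at distance more than $2u$ from $H$. The same is true of the part beyond this sphere of one of the $2d\ge4$ coordinate half-axes.

Form a sequence of boxes as follows. Start with a box of radius $u$ that meets $\gamma$ and is centred on the sphere, at a point of $u\Z^d$. Move the centre, in steps equal to the radius, along the sphere to the half-axis and then outwards along it. When the radius is $v$ and the centre is at distance $10^4\cdot64v$ from $0$, keep the centre and change the radius to $64v$.

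Each radius is used at most $C$ times. For each box $B(y,v)$ of the sequence, $B(y,2v)$ avoids $H$ and $0$, and the next box meets both $B(y,v)$ and $\partial B(y,2v)$. Applying \eqref{eq:chain} to longer and longer initial pieces of the sequence bounds the probability in the lemma by $C\sum_{i\ge k}2^{-2^i/3}$. Finally, $2^k\ge c(R/L)^{1/6}$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $p\le p_L$. For integers $1\le r\le L$,
\begin{equation}\label{eq:B0}
P_p(B(r)\lr\partial B(2r))\le1-c.
\end{equation}
Consequently, for real $r$ and integer $R$ with $1\le r\le R\le L$, and for $\lambda\ge1$,
\begin{gather}
P_p(B(r)\lr\partial B(R))\le C(r/R)^c,\label{eq:B1}\\
P_p\big(\text{no open path of diameter at least $r$ meets }B(\lambda r)\big)\ge c_\lambda.\label{eq:B2}
\end{gather}
\end{lemma}

\begin{proof}
We may take $p=p_L$. Let $M$ be a large multiple of $8$, let $m\ge1$ and $n=Mm$, and suppose that $P_p(B(m)\nlr\partial B(n))\le\varepsilon$. We show that $f_p(10n)<\varepsilon_0$, if $M$ and then $\varepsilon$ are chosen suitably, depending only on $d$.

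First, take two connected sets of diameter at least $n/4$ that meet $B(m)$. For each $u=4^im\le n/8$, Lemma~\ref{lem:corr}(b) joins them in $\{u/2\le|x|\le3u/2\}$ with probability at least $c$. These shells are disjoint. So the sets fail to be joined in $B(n)$ with probability at most $\delta$, where $\delta=\delta(M)\to0$ as $M\to\infty$.

Next, put $\varepsilon'=\varepsilon^{1/(2M+1)^d}$. Call $v\in m\Z^d$ \emph{good} if $n/2\le|v|\le n$ and $P_p(B(m)\nlr B(v,m)\IN B(n))\le\varepsilon'$. By the Harris--FKG inequality, for each integer $j\in[M/2,M]$ some good $v$ has $|v|=jm$. Lattice symmetries preserve goodness, so $\pm2jm\ee_i$ is a sum of two good vectors, for each coordinate vector $\ee_i$. Hence $2jm\ee_i$ is a sum of four good vectors whenever $|j|\le M/2$. It follows that any two points of $2m\Z^d\cap B(10n)$ are linked, within $B(12n)$, by at most $80d$ good steps.

Let $v$ be good, and let $\tilde S$ be a connected set of diameter at least $n/4$ that meets $B(y,m)$. Use \eqref{eq:fail} in the graph $B(y,n)$, with $X$, $A$ and $T$ the parts of $B(y+v,m)$, $B(y,m)$ and $\tilde S$ in that graph. Paths from $X$ to $A$ have diameter at least $n/4$, so
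\[
P_p\big(\tilde S\nlr B(y+v,m)\IN B(y,n)\big)\le\varepsilon'+\delta^{1/3}.
\]
Now let $S,S'$ be admissible for $f_p(10n)$. Apply \eqref{eq:chain} along good steps, from a box of radius $m$ meeting $S$ to one meeting $S'$, and finally to $S'$ itself. This gives
\[
f_p(10n)\le80d\,(\varepsilon'+\delta^{1/3})^{1/3}+\delta^{1/3}<\varepsilon_0
\]
for suitable $M$ and $\varepsilon$.

By the definition of $p_L$, it follows that $P_p(B(m)\nlr\partial B(Mm))>\varepsilon$ whenever $10Mm\le L$. If $10M\le r\le L$, cover $B(r)$ by $C$ boxes of radius $m=\lfloor r/(10M)\rfloor$ centred in $B(r)$. The Harris--FKG inequality then gives \eqref{eq:B0}. For $r<10M$ use $p\le p_1<1$. The same covering argument deduces \eqref{eq:B2} from \eqref{eq:B0}, and \eqref{eq:B1} follows from the independence of disjoint annuli.
\end{proof}

\subsection{Two-arm estimates}\label{sec:arms}

In this section $p_c\le p\le p_L$ and $P=P_p$. Constants depend on neither $p$ nor $L$. Let
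\[
\alpha_p(n)=P_p\big(0\lr\partial B(n),\ \ee_1\lr\partial B(n),\ 0\nlr\ee_1\IN B(n)\big).
\]
A bond $\langle x,x+\ee_i\rangle$ \emph{has two arms to distance $n$} if the corresponding event occurs in $B(x,n)$.

The first lemma lets us reroute two clusters, one after the other, while keeping them apart. Write $P^{G}$ for percolation in which all bonds outside $G$ are closed.

\begin{lemma}\label{lem:subst}
Let $G$ be finite. For $i=1,2$ let $Y_i,Z_i\subset G$ satisfy $Z_i\supset Y_{3-i}$, and put $\cS=\{Y_1\nlr Z_1,\ Y_2\nlr Z_2\}$. Let $\cA_i,\cA_i'$ be events determined by the open bonds of the clusters of $Y_i$. Suppose that $P^{G'}(\cA_i')\ge hP^{G'}(\cA_i)$ whenever $Y_i\subset G'\subset G$. Then
\[
P^G(\cS\cap\cA_1'\cap\cA_2')\ge h^2P^G(\cS\cap\cA_1\cap\cA_2).
\]
\end{lemma}

\begin{proof}
Condition on the union $\cK$ of the clusters of $Z_1$, and on the bonds that touch it. This determines $\cS$ and $\cA_2$. On $\cS$ the set $G'=G\setminus\cK$ contains $Y_1$, and the clusters of $Y_1$ have the law given by $P^{G'}$. So $\cA_1$ can be replaced by $\cA_1'$ at the cost of a factor $h$. Now exchange the indices.
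\end{proof}

\begin{lemma}\label{lem:sep}
Let $m\le n\le L$ be powers of two.
\begin{itemize}
\item[(a)] $\alpha_p(n)\le C\alpha_p(2n)$.
\item[(b)] Let $G\supset B(n)$ be finite, let $X_1,X_2\subset G\setminus B(n-1)$, and put
\[
\sigma=P^G\big(X_1\lr B(m),\ X_2\lr B(m),\ X_1\nlr X_2\big).
\]
If $m$ is larger than a constant, then $\alpha_p(n)\ge c\,\alpha_p(m)\,\big(\sigma-C(m/n)^d\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
We follow the scheme of Kesten's separation of arms \cite{Kesten,Nolin}, with Lemma~\ref{lem:subst} in place of planar gluing. Two situations are treated together:
\begin{itemize}
\item \emph{outward}: $r_k=2^kr_0$ and $D_k=B(r_k)$, with sources $X_1=\{\ee_1\}$, $X_2=\{0\}$;
\item \emph{inward}: $r_k=2^{-k}n$ and $D_k=G\setminus B(r_k-1)$, with the sources from (b).
\end{itemize}
In both, $X_i\subset D_0\subset D_1\subset\cdots$. All radii are powers of two in $[r_*,4L]$, where $r_*$ is a large constant fixed in Step 3. Put $\partial_k=\partial B(r_k)$. For $k\ge1$ define a face, a piece of a cone, and a small box inside that piece, by
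\begin{gather*}
\Phi_k^1=\{x\in\partial_k:x_1=r_k\},\qquad
U_k^1=\{x\in D_k\setminus D_{k-1}:|x_j|\le x_1/4\text{ for }j\ge2\},\\
Q_k^1=B\big(\tfrac12(r_{k-1}+r_k)\ee_1,\ r_k/64\big).
\end{gather*}
Let $\Phi_k^2,U_k^2,Q_k^2$ be their images under $x\mapsto-x$. With all connections taken in $D_k$, set
\begin{align*}
E_k&=\{X_1\lr\partial_k,\ X_2\lr\partial_k,\ X_1\nlr X_2\},\\
F_k&=\bigcap_{i=1,2}\big\{X_i\lr Q_k^i,\ \ X_i\cup U_k^i\nlr X_{3-i}\cup U_k^{3-i}\cup(\partial_k\setminus\Phi_k^i)\big\}.
\end{align*}
Note that $E_{k+1}\subset E_k$ and $F_{k+1}\subset E_k$.

We use one device three times. Suppose that the clusters $\cC_1,\cC_2$ of two given sets in a domain $D$ have been revealed, together with the bonds of $D$ that touch them, and that they are disjoint. Let $1\le\rho r\le L$. We say that \emph{insulation} holds if no open path of diameter at least $\rho r$ avoids $\cC_1\cup\cC_2$ and meets $B(9r)$. This is a decreasing event of the unrevealed bonds, and by \eqref{eq:B2} its conditional probability is at least $c_\rho$.

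An open path between disjoint sets $\cC_1\cup O$ and $\cC_2\cup O'$ contains a \emph{bridge}: a subpath with one end in each set and no other vertex in either. If an end of a bridge is in $\cC_i$, then the adjacent vertex of the bridge is outside $D$. Under insulation, a bridge that meets $B(8r)$ has diameter at most $3\rho r$.

\smallskip\noindent
\emph{Step 1: $P(F_{k+1})\ge c_0P(F_k)$ for $k\ge1$.} Let $r=r_k$, and let $\rho$ be a small constant. Reveal the clusters $\cC_i$ of $X_i\cup U_k^i$ in $D_k$; they determine $F_k$. On $F_k$, a bridge in $D_{k+1}$ from $\cC_1\cup U_{k+1}^1$ to $\cC_2\cup U_{k+1}^2\cup(\partial_{k+1}\setminus\Phi_{k+1}^1)$ would run from
\[
\Phi_k^1\cup U_{k+1}^1\qquad\text{to}\qquad\Phi_k^2\cup U_{k+1}^2\cup(\partial_{k+1}\setminus\Phi_{k+1}^1).
\]
These sets are at distance at least $cr$, so insulation excludes such a bridge. The same holds with the indices exchanged. Thus $F_k$ and insulation imply the event $\cS$ of Lemma~\ref{lem:subst} in $D_{k+1}$, with
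\[
Y_i=X_i\cup U_k^i\cup U_{k+1}^i,\qquad Z_i=Y_{3-i}\cup(\partial_{k+1}\setminus\Phi_{k+1}^i).
\]
By Lemma~\ref{lem:corr}(b), used along the first axis, any path from $X_i$ to $Q_k^i$ is joined to $Q_{k+1}^i$ in $Y_i$ with probability at least $c$. So \eqref{eq:succ} and Lemma~\ref{lem:subst} replace the events $\{X_i\lr Q_k^i\}$ by $\{X_i\lr Q_{k+1}^i\}$ at constant cost. The resulting event is contained in $F_{k+1}$.

\smallskip\noindent
\emph{Step 2: for every $\varepsilon>0$, if $r_*$ is large enough, then}
\begin{equation}\label{eq:step2}
P(E_{k+2})\le\varepsilon P(E_k)+C_\varepsilon P(F_{k+3}).
\end{equation}
Let $r=r_{k+1}$ and let $\cC_i$ be the cluster of $X_i$ in $D_{k+1}$. Let $z_i$ be the first point of $\cC_i\cap\partial_{k+1}$ in some fixed order, if there is one. For a small $\eta>0$, let $E'$ be the event that $E_{k+1}$ occurs and $\cC_{3-i}\cap B(z_i,\eta r)=\emptyset$ for $i=1,2$.

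Given $\cC_i$ and the configuration in $D_k$, the bonds of $B(z_i,r/4)$ that do not touch $\cC_i$ are unrevealed. If $\cC_{3-i}$ is disjoint from $\cC_i$ and meets $B(z_i,\eta r)$, these bonds join $B(z_i,\eta r)$ to $\partial B(z_i,r/4)$. So by \eqref{eq:B1},
\[
P(E_{k+1}\setminus E')\le C\eta^cP(E_k)\le\varepsilon P(E_k)
\]
for a suitable $\eta$. It remains to show that $P(E_{k+2}\cap E')\le C_\eta P(F_{k+3})$.

Let $y_1,y_2\in\partial_{k+1}$ with $|y_1-y_2|\ge\eta r/2$. We draw curves from these points as follows. Move their directions to $\ee_1$ and $-\ee_1$ at bounded speed, without decreasing the angle between them: first make them opposite, then rotate both. Meanwhile let $|x|$ pass linearly from $r_{k+1}$ to $r_{k+2}$. Then follow the first axis to the centres of the boxes $Q^i_{k+3}$. Let $\xi_1,\xi_2$ be lattice approximations of these curves, of length at most $Cr$. Since the curves move away from $D_{k+1}$ at a linear rate, $\xi_i\cup U_{k+3}^i$ is at distance at least $c_1\eta r$ from each of
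\[
\xi_{3-i}\cup U_{k+3}^{3-i},\qquad D_{k+1}\setminus B(y_i,\eta r/2),\qquad\partial_{k+3}\setminus\Phi_{k+3}^i,
\]
for a constant $c_1\le1$. Put $\rho=c_1\eta/10$ and $O_i=(\xi_i+B(2\rho r))\cup U_{k+3}^i$.

Fix a $\rho r$-net of $\partial_{k+1}$ with at most $C_\eta$ points. Split $E'$ according to the net points $y_1,y_2$ closest to $z_1,z_2$, and let $E''$ be one of the non-empty parts. Then $|y_1-y_2|\ge\eta r/2$, and on $E''$ the cluster $\cC_{3-i}$ avoids $B(y_i,\eta r/2)$. Given $\cC_1$ and $\cC_2$, both insulation and $\{X_1\nlr X_2\IN D_{k+2}\}$ are decreasing. By the Harris--FKG inequality,
\[
P\big(E'',\ X_1\nlr X_2\IN D_{k+2},\ \text{insulation}\big)\ge c_\eta P(E''\cap E_{k+2}).
\]
On the event on the left, consider a bridge in $D_{k+3}$ from $\cC_i\cup O_i$ to $\cC_{3-i}\cup O_{3-i}\cup(\partial_{k+3}\setminus\Phi_{k+3}^i)$. Its diameter is at most $3\rho r$. By the distance bounds it must join $\cC_1$ to $\cC_2$, and then it lies in $D_{k+2}$, which is impossible. So $\cS$ holds in $D_{k+3}$, with
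\[
Y_i=X_i\cup O_i,\qquad Z_i=Y_{3-i}\cup(\partial_{k+3}\setminus\Phi_{k+3}^i),
\]
and moreover $X_i\lr B(y_i,\rho r)$. By Lemma~\ref{lem:corr}(b), any path from $X_i$ to $B(y_i,\rho r)$ is joined to $Q_{k+3}^i$ in $O_i$ with probability at least $c_\eta$. Hence \eqref{eq:succ} and Lemma~\ref{lem:subst} give $P(F_{k+3})\ge c_\eta P(E''\cap E_{k+2})$. Summing over the parts proves \eqref{eq:step2}.

\smallskip\noindent
\emph{Step 3: iteration.} Take $\varepsilon=\min\{c_0^2/2,4^{-d}\}$, and fix $r_*$ accordingly. Iterating \eqref{eq:step2} and using Step 1, we get
\begin{equation}\label{eq:iter}
P(E_k)\le\varepsilon^{\lfloor k/2\rfloor}+C\sum_{j\ge0}(\varepsilon/c_0^2)^jP(F_{k+1})\le C\min\{c_0,2^{-d}\}^k+CP(F_{k+1}).
\end{equation}
In the outward case take $r_0=r_*$. Then $P(F_1)\ge c$: open the bonds on the first axis except $\langle0,\ee_1\rangle$, and close all other bonds of $D_1$. So $P(F_{k+1})\ge c\,c_0^k$, and \eqref{eq:iter} gives
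\begin{equation}\label{eq:out}
\alpha_p(r_k)\le CP(F_{k+1})\le CP(F_{k+2})\le C\alpha_p(2r_k).
\end{equation}
This proves (a) for $n\ge r_*$. For smaller $n$ we have $\alpha_p(2n)\ge c$.

\smallskip\noindent
\emph{Step 4: proof of (b).} Now $X_1,X_2$ are the sets in (b), and $m\ge8r_*$. Let $F^{\rm out}$ be the outward event $F_k$ with $r_k=m/4$, and $F^{\rm in}$ the inward event $F_k$ with $r_k=m/2$. They are independent. By \eqref{eq:out} and \eqref{eq:iter},
\[
P(F^{\rm out})\ge c\,\alpha_p(m),\qquad P(F^{\rm in})\ge c\,\big(\sigma-C(m/n)^d\big).
\]
Let $D$ be the union of their two domains, and let $\cC_i$ be the union of the clusters with index $i$ that determine them, as in Step 1. Put
\[
U^1=\{x:m/8<x_1<m,\ |x_j|\le x_1/4\text{ for }j\ge2\},\qquad U^2=-U^1.
\]
On $F^{\rm out}\cap F^{\rm in}$, a bridge in $G$ from $\cC_1\cup U^1$ to $\cC_2\cup U^2$ meets $B(m)$ and runs from $\{x_1\ge m/4\}$ to $\{x_1\le-m/4\}$. Insulation, with $r=m$ and $\rho=1/8$, excludes this. So at constant cost $\cS$ also holds in $G$, with
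\[
Y_1=\{\ee_1\}\cup X_1\cup U^1,\qquad Y_2=\{0\}\cup X_2\cup U^2,\qquad Z_i=Y_{3-i}.
\]
Let $\cA_i$ be the event that both sources with index $i$ reach their boxes $Q^i$, each within its own domain. These two connections are independent under every $P^{G'}$. By Lemma~\ref{lem:corr}(b), any two paths realising them are joined in $U^i$ with probability at least $c$. So \eqref{eq:glue} and Lemma~\ref{lem:subst} replace $\cA_1,\cA_2$ by $\{\ee_1\lr X_1\}$ and $\{0\lr X_2\}$ at constant cost. Together with $\cS$, these events imply the event that defines $\alpha_p(n)$.
\end{proof}

\begin{lemma}\label{lem:growth}
Put $\psi_p(n)=n^d\alpha_p(n)$. If $n\le L$ is a power of two, then
\[
\sum_{j\ge0:\,2^j\le n}\psi_p(2^j)\le C\psi_p(n).
\]
\end{lemma}

\begin{proof}
We find a constant $J$ such that, whenever $n$ is larger than a constant,
\begin{equation}\label{eq:halve}
\psi_p(2^{-j}n)\le\tfrac12\psi_p(n)\qquad\text{for some }1\le j\le J.
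\end{equation}
Since $\psi_p(n/2)\le C\psi_p(n)$ by Lemma~\ref{lem:sep}(a), the lemma follows by iterating \eqref{eq:halve} downwards from $n$. The idea is that two large clusters which come close to each other do so in many places.

Let $G=B(6n)$, $X_1=B(n)$ and $X_2=\partial B(6n)$. Let $\cC$ be the union of the clusters of $X_1$ in $G$, and let $\cH$ be the event that $\cC$ meets $\partial B(3n)$ but not $\partial B(4n)$. Using Lemma~\ref{lem:corr}(b) for the bonds of $B(3n)$, and \eqref{eq:B2} for the other bonds, we see that $P(\cH)\ge c$. Put $G^*=G\setminus B(5n/2)$ and $\cC^*=\cC\cap G^*$. Resample the bonds that touch $\cC$. This gives a configuration $\omega'$ with law $P_p$, independent of $\cC$.

Work on $\cH$, and let $m\in[2,n/4]$ be a power of two. Let $O_m=\cC^*+B(m)$, and let $\cK_m$ be the union of the $\omega'$-clusters of $X_2$ in $G^*\setminus O_m$. Let $I_m$ be the set of vertices of $G^*\cap O_m$ joined to $\cK_m$ by an $\omega'$-open bond. Let $N_m$ be the number of $z\in m\Z^d$ for which $B(z,m)$ meets $I_m$.

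We have $N_m\ge1$ exactly when $\omega'$ joins $X_2$ to $O_m$ in $G^*$. So these events increase with $m$. Lemma~\ref{lem:corr}(b), used along a segment from $\cC\cap\partial B(3n)$ to $X_2$, gives $P(\cH,N_m\ge1)\ge c_2$.

Now reveal $\cK_m$ and the bonds that touch it. After its last visit to $\cK_m$, an open path in $G^*$ from $X_2$ to $O_{m/2}$ starts in $I_m$, uses only unrevealed bonds, and has diameter at least $m/2$. By \eqref{eq:B2} and the Harris--FKG inequality, the conditional probability that $N_{m/2}=0$ is at least $c_3^{N_m}$, with $c_3<1$. The events $\{N_m\ge1,N_{m/2}=0\}$ are disjoint, so for every $M$,
\[
\sum_mP(\cH,\ 1\le N_m\le M)\le c_3^{-M}.
\]
Put $J=\lceil2c_3^{-M}/c_2\rceil$. Then one of the scales $m=n/4,\dots,n/2^{J+1}$ satisfies $P(\cH,N_m>M)\ge c_2/2$.

If $z$ is counted by $N_m$, then $2n\le|z|\le5n$. Moreover, in the original configuration both $X_1$ and $X_2$ are joined to $B(z,2m)$, and they are not joined to each other. Let $\sigma_z$ be the probability of this last event. Then $\sum_z\sigma_z\ge c_2M/2$, where the sum is over the at most $C(n/m)^d$ points $z\in m\Z^d$ with $2n\le|z|\le5n$. Summing Lemma~\ref{lem:sep}(b), centred at $z$ and with $2m$ in place of $m$, gives
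\[
\psi_p(n)\ge c\,\psi_p(2m)\,(c_2M/2-C).
\]
For a large constant $M$ this is \eqref{eq:halve}.
\end{proof}

\subsection{Mergers and the one-arm probability}\label{sec:stab}

Fix $w\in\Z^d$ and an integer $\ell\ge1$. A \emph{crossing} is a path in $B(w,5\ell)$ from $B(w,\ell)$ to $\partial B(w,5\ell)$. Let $\chi_w$ be the maximal number of vertex-disjoint open crossings. Suppose that, starting from any configuration, bonds are opened one at a time. A bond is a \emph{merger} if, when it is opened, it joins two clusters of $B(w,5\ell)$ that each contain an open crossing.

\begin{lemma}\label{lem:merge}
The number of mergers is at most the final value of $\chi_w$. If $p\le p_\ell$, then $E_p\chi_w\le C$, and
\begin{equation}\label{eq:chi}
E_p[\chi_w;\cA]\le CP_p(\cA)
\end{equation}
for every event $\cA=\{A\lr\partial B(z,2\ell)\}$ with $z\in\Z^d$ and $A\subset B(z,\ell)$.
\end{lemma}

\begin{proof}
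By induction on the number of opened bonds, a cluster that contains $k\ge1$ mergers contains $k+1$ disjoint open crossings. This proves the first claim. By \eqref{eq:B0} and the BK inequality, $P_p(\chi_w\ge k)\le(1-c)^k$.

On $\cA\cap\{\chi_w\ge k\}$, follow an open path realising $\cA$ until it first meets one of $k$ disjoint open crossings, if it ever does. That crossing has diameter at least $4\ell$, so it is not contained in $B(z,2\ell-1)$, and we can complete the connection along it. Thus $\cA$ occurs disjointly from $k-1$ disjoint crossings. Hence $P_p(\cA,\chi_w\ge k)\le P_p(\cA)(1-c)^{k-1}$, and we sum over $k$.
\end{proof}

In the plane the next lemma is due to Kesten \cite{Kesten}. The proof uses his differential inequality.

\begin{lemma}\label{lem:stab}
If $n$ is a power of two, then $\pi_{p_n}(n)\le C\pi(n)$.
\end{lemma}

\begin{proof}
We may assume that $n\ge64$. For $p_c\le t\le p_n$ let $P_t^*$ have parameter $t$ on the bonds of $B(n)$ and $p_c$ elsewhere. Put $g(t)=P_t^*(0\lr\partial B(8n))$. Then $g(p_c)\le\pi(n)$, while $g(p_n)\ge c\,\pi_{p_n}(n)$ by \eqref{eq:succ} and Lemma~\ref{lem:corr}(b). So it suffices to bound the integral of $g'/g$. Let
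\[
\Psi(t)=\sum_{e\subset B(n)}P_t^*(e\text{ has two arms to distance }n/8).
\]

Cover the bonds of $B(n)$ by $C$ boxes $B(w,\ell)$ with $\ell=n/64$, and raise $t$ from $p_c$ to $p_n$ using the labels. If a bond of $B(w,\ell)$ has two arms to distance $n/8$ just before it opens, it is a merger for $w$. Conditioning on its label and using Lemma~\ref{lem:merge}, we obtain
\begin{equation}\label{eq:intPsi}
\int_{p_c}^{p_n}\Psi(t)\,dt\le\sum_wE_{p_n}\chi_w\le C.
\end{equation}

Let $e=\langle x,x+\ee_i\rangle\subset B(n)$, with $r\le|x|<2r$ for a power of two $r\ge8$. If $e$ is closed and pivotal for $\{0\lr\partial B(8n)\}$, then three independent events occur: $0\lr\partial B(r/2)$, the bond $e$ has two arms to distance $r/4$, and $\partial B(8n)\lr\partial B(4r)$. By \eqref{eq:glue} and Lemma~\ref{lem:corr}(b), the product of the first and third probabilities is at most $Cg(t)$. Each bond with $|x|<8$ is pivotal with probability at most $g(t)/p_c$.

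For $r\le n/4$ the two-arm probability equals $\alpha_t(r/4)$. For larger $r$ it is at most the corresponding term of $\Psi(t)$. Since $t\le p_1<1$, Russo's formula gives
\[
\frac{g'(t)}{g(t)}\le C+C\sum_{2^j\le n/8}\psi_t(2^j)+C\Psi(t).
\]
By Lemma~\ref{lem:growth} the sum is at most $C\psi_t(n/8)$. This is at most $C\Psi(t)$, as one sees from the bonds of $B(n/2)$. Now apply \eqref{eq:intPsi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hit}}

Note that $\capa$ is increasing, and that $\capa(A)\ge1$ if $A\ne\emptyset$. At $p_c$, a comparison between hitting probabilities and this capacity is sketched in \cite[Section 6]{GLZ}. We need the following bound for all $p\ge p_c$.

\begin{lemma}\label{lem:cap}
If $p\ge p_c$ and $A\subset B(z,\ell)$, then
\[
P_p(A\lr\partial B(z,2\ell))\le C\,\pi_p(\ell)\capa(A).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:PC} in $B(z,2\ell)$ with $X=\partial B(z,2\ell)$. Let $\nu$ be the law of the endpoint of $\Gamma$, given $X\lr A$. If $\gamma$ ends at $x$ and $y\in A$, Lemma~\ref{lem:corr}(a) gives $P_p(y\lr X\cup\gamma)\ge c\pi(|x-y|)$. Hence, by \eqref{eq:PC} with $T=\{y\}$,
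\[
\pi_p(\ell)\ge P_p(y\lr X)\ge c\,P_p(X\lr A)\sum_x\nu(x)\pi(|x-y|).
\]
Average over $y$ with respect to $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
The first inequality holds because $\hV$ contains the $p_c$-open cluster of $0$. The second is trivial if $0\in A$, so let $0\notin A$. Write $\beta_j=\pi(2^j)$ and $k_j=\capa(A_j)$. It suffices to prove that
\begin{gather}
P_{cr}(0\lr A)\ge c\sum_j\beta_j^2k_j,\label{eq:lower}\\
P(\hV\cap A_j\neq\emptyset)\le C\beta_j^2k_j\qquad\text{for every }j.\label{eq:upper}
\end{gather}

\noindent\emph{Proof of \eqref{eq:lower}.} Let $\mu_j$ be $k_j$ times a minimising measure for $A_j$, so that $\sum_{x,y}\mu_j(x)\mu_j(y)\pi(|x-y|)=k_j$. By \eqref{eq:H1}, $k_j\le C/\beta_j$. Let $I$ be a finite subset of one residue class modulo $3$, and put
\[
Z=\sum_{j\in I}\mu_j(\cC(0)),\qquad\Sigma=\sum_{j\in I}\beta_j^2k_j.
\]
By \eqref{eq:H2}, $E_{cr}Z\ge c\Sigma$. Independence of the arms at the two ends gives $P_{cr}(0\lr x)\le C\pi(|x|)^2$. So \eqref{eq:pair} with $T=\{0\}$ shows that
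\begin{equation}\label{eq:three}
P_{cr}(x,y\in\cC(0))\le C\beta_j^2\,\pi(|x-y|)\qquad\text{if }2^j\le|x|,|y|<2^{j+1}.
\end{equation}
Now let $x\in A_i$ and $y\in A_j$ with $j\ge i+3$. If $x,y\in\cC(0)$, then both $0$ and $x$ are joined to $\partial B(2^{j-1})$, which by \eqref{eq:pair} has probability at most $C\beta_i\beta_j$. Independently, $y\lr\partial B(y,2^{j-2})$. Therefore
\[
E_{cr}Z^2\le C\Sigma+C\sum_{i\in I}\sum_{j>i}k_ik_j\beta_i\beta_j^2\le C\Sigma+C\sum_{i\in I}k_i\beta_i\sum_{j>i}\beta_j\le C\Sigma,
\]
where the last step uses the upper bound in \eqref{eq:H1}. Thus $P_{cr}(0\lr A)\ge c\Sigma$, and \eqref{eq:lower} follows.

\smallskip\noindent\emph{Proof of \eqref{eq:upper}.} Put $n=2^j$. We may assume that $A_j\ne\emptyset$ and $n\ge128$. Below, $\ell$ is a power of two with $\ell\le n/64$. Put $q_\ell=p_\ell$ for $\ell\ge2$, and $q_1=1$. Consider the points $z\in\ell\Z^d$ for which $A^z=A_j\cap B(z,\ell)$ is not empty; they satisfy $|z|\ge n-\ell\ge63\ell$. Let $\cA_{\ell,z}$ be the event that $q_\ell$-open paths join $0$ to $\partial B(2\ell)$ and $A^z$ to $\partial B(z,2\ell)$. By independence and Lemmas~\ref{lem:stab} and~\ref{lem:cap},
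\begin{equation}\label{eq:local}
P(\cA_{\ell,z})\le C\pi(\ell)^2k_j.
\end{equation}
(For $\ell=1$ this is trivial.) If $\hat\tau\le q_\ell$ and $\hV$ meets $A^z$, then $\cA_{\ell,z}$ occurs. Taking $\ell=n/64$ and summing over the boundedly many $z$, we get
\begin{equation}\label{eq:low}
P(\hV\cap A_j\ne\emptyset,\ \hat\tau\le p_{n/64})\le C\pi(n)^2k_j.
\end{equation}

For larger values of $\hat\tau$ we also specify where the outlet is. For $\ell<n/64$, $z$ as above and $w\in\ell\Z^d$, let
\[
E_{\ell,z,w}=\{p_{2\ell}<\hat\tau<q_\ell,\ \ \hV\cap A^z\ne\emptyset,\ \ \hat e\subset B(w,\ell)\},
\]
and put $R=\max\{|z|,|w|\}-\ell$. Open the $q_\ell$-open bonds of $B(w,5\ell)$ in the order of their labels, and let $\chi_w$ refer to the final configuration. On $E_{\ell,z,w}$ the outlet joins the pond, which has diameter at least $n$, to an infinite $\hat\tau$-open cluster. So the outlet is a merger. Moreover, at the level $t=\tau(\hat e)$ the cluster of $0$ is finite and meets $\partial B(R)$.

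Condition on the labels of the bonds inside
\[
H=B(2\ell)\cup B(z,2\ell)\cup B(w,5\ell)\subset B(2R).
\]
They determine $\cA_{\ell,z}$, $\chi_w$, the mergers and their labels. Let $t>p_{2\ell}$ be the label of a merger. Conditionally, the $t$-open bonds form an independent percolation, with parameters $0$ or $1$ inside $H$ and $t$ elsewhere. Apply \eqref{eq:fail} with $X=\{0\}$, with the intermediate set $\partial B(R)$, and with $T$ the boundary of a box that grows to $\Z^d$. By Lemma~\ref{lem:escape} with $L=2\ell$, the conditional probability that the $t$-open cluster of $0$ is finite and meets $\partial B(R)$ is at most $C\exp\{-c(R/\ell)^{1/6}\}$. There are at most $\chi_w$ mergers, so
\[
P(E_{\ell,z,w})\le Ce^{-c(R/\ell)^{1/6}}E[\chi_w;\cA_{\ell,z}].
\]

The box $B(w,5\ell)$ meets at most one of $B(2\ell)$ and $B(z,2\ell)$. So independence and \eqref{eq:chi} give $E[\chi_w;\cA_{\ell,z}]\le CP(\cA_{\ell,z})$. For $\ell=1$ this holds because $\chi_w\le C$. By \eqref{eq:local} and \eqref{eq:H1},
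\[
P(E_{\ell,z,w})\le Ce^{-c(R/\ell)^{1/6}}(n/\ell)^2\,\pi(n)^2k_j.
\]
Since $|z|\ge n/2$, the sum of the exponential factor over $z,w\in\ell\Z^d$ is at most $C(\ell/n)^3$. Almost surely $\hat\tau$ equals none of the $q_\ell$. Summing over $\ell$, we conclude that
\[
P(\hV\cap A_j\ne\emptyset,\ \hat\tau>p_{n/64})\le C\pi(n)^2k_j\sum_\ell\frac\ell n\le C\pi(n)^2k_j.
\]
With \eqref{eq:low} this proves \eqref{eq:upper}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:size}}

The choices $A=\partial B(n)$ and $A=\{x\}$ give the statements on the radius and on the two-point function. We turn to the volume.

Let $r$ be a power of two, and let $Z$ be the number of $x\in\cC(0)$ with $r\le|x|<2r$. By \eqref{eq:H1}, \eqref{eq:H2} and \eqref{eq:three},
\[
E_{cr}Z\ge c\,s(r)\pi(r),\qquad E_{cr}Z^2\le C\,s(r)^2\pi(r).
\]
Also $Z=0$ unless $0\lr\partial B(r)$. The Paley--Zygmund inequality, conditionally on this event, gives $P_{cr}(|\cC(0)|>c_4s(r))\ge c\pi(r)$.

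Given $v\ge\inf_ns(n)>0$, let $r$ be the least power of two with $c_4s(r)\ge v$. Then $s(r)\asymp v$, and
\[
P(|\hV|>v)\ge P_{cr}(|\cC(0)|>v)\ge c\pi(r).
\]
For the converse, let $A$ contain each vertex with probability $1-e^{-1/v}$, independently of everything else. The constant in Theorem~\ref{thm:hit} does not depend on $A$, so we may average over $A$:
\begin{align*}
(1-e^{-1})P(|\hV|\ge v)&\le E\big[1-e^{-|\hV|/v}\big]\le C\,E_{cr}\big[1-e^{-|\cC(0)|/v}\big]\\
&\le C\pi(r)+\frac Cv\sum_{x\in B(r)}\pi(|x|)^2\le C\pi(r).
\end{align*}
The last step uses \eqref{eq:H1} and $2a<d$. Now take $v=n$, and then $v=s(n)$. In the second case $r\asymp n$, by \eqref{eq:H1}.\qed

\subsection{Proof of Theorem \ref{thm:alld}}\label{sec:alld}

Let $d\ge3$. We do not use \eqref{eq:H1} or \eqref{eq:H2} here. By \cite[Theorem 1]{Feng}, $cn^{-(d-1)/2}\le\pi(n)\le Cn^{-\zeta}$ for some $\zeta\in(0,1)$. We first show that, for every path $\gamma$ from $0$ to $\partial B(n)$ and every $p\ge p_c$,
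\begin{equation}\label{eq:disc}
P_p(\gamma\nlr\infty)\le\exp\{-c(p-p_c)n^\zeta\}.
\end{equation}
The argument is that of \cite[Proposition 1.2]{MA}, which builds on \cite{DCT}.

For a set $S$ with $\gamma\subset S\subset B(u-1)$, let $\varphi(S)$ be the sum of $P_{cr}(\gamma\lr x\IN S)$ over the bonds $\langle x,y\rangle$ with $x\in S$ and $y\notin S$. For $R>u$, the BK inequality and \eqref{eq:second} give
\[
\varphi(S)\,\pi(R-u)\ge P_{cr}(\gamma\lr\partial B(R))\ge\frac{\pi(R+u)}{\pi(R+u)+Cn^{-\zeta}}.
\]
Since $\pi$ does not decay exponentially, $\limsup_R\pi(R+u)/\pi(R-u)=1$. Hence $\varphi(S)\ge cn^\zeta$ for every finite $S\supset\gamma$. Now condition on the set of vertices of $B(R)$ that are not joined to $\partial B(R)$; the bonds inside it are unrevealed. For $p\ge p_c$, Russo's formula then gives
\[
-\frac d{dp}P_p(\gamma\nlr\partial B(R))\ge cn^\zeta P_p(\gamma\nlr\partial B(R)).
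\]
Integrating and letting $R\to\infty$ proves \eqref{eq:disc}.

Let $n$ be large and $p=p_c+n^{-\zeta/2}$. For a bond $e$, let $m_e$ be the larger of $n$ and the distance from $0$ to $e$. Suppose that $\hR\ge n$, $\hat e=e$ and $\tau(e)=t>p$. Then the $t$-open cluster of $0$ is finite and meets $\partial B(m_e)$. Given $\tau(e)=t$, by \eqref{eq:fail}, monotonicity and \eqref{eq:disc}, this has probability at most
\[
\max_\gamma P_p(\gamma\nlr\infty\mid e\text{ closed})^{1/3}\le C\exp\{-c\,m_e^{\zeta/2}\},
\]
where $\gamma$ runs from $0$ to $\partial B(m_e)$. Summing over $e$ gives $P(\hR\ge n,\ \hat\tau>p)\le C/n$. Finally, for every $k\ge1$,
\[
P(\hat\tau\le p)\le\pi_p(k)\le\pi(k)+Ck^d(p-p_c).
\]
Taking $k=\lceil n^{\zeta/(4d)}\rceil$ proves the polynomial bound. The last assertion of the theorem follows because $P(\hR\ge n)\ge\pi(n)\ge cn^{-(d-1)/2}$.\qed

\end{document}
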